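\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal submanifolds and the Calabi Ansatz]{Extremal submanifolds of projective space and the generalized Calabi Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

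\begin{abstract}
Loi--Salis--Zuddas conjectured that an extremal K\"ahler metric induced by a finite-dimensional projective space is an open part of a flag manifold, and proved this for radial metrics. We prove the local form of the conjecture for all metrics given by the generalized Calabi Ansatz over a product of flag manifolds, in any dimension, codimension and torus rank, and with no completeness assumption. More generally, over a product of compact simply connected cscK manifolds, a projectively induced extremal metric of this type splits locally into Fubini--Study factors and untwisted factors of the base. As an application, a compatible extremal metric on a compact semisimple principal toric fibration with non-flat connection is never projectively induced. The proof compares the value of the scalar curvature on a complex divisor with its weighted average over the moment polytope.
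\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected K\"ahler manifold. The metric is \emph{extremal} if the $(1,0)$-gradient of its scalar curvature is holomorphic. It is \emph{projectively induced} if it is the pullback of $\FS=i\p\bp\log|Z|^2$ by a holomorphic immersion into $\PP^N$, where $N$ is always finite in this paper. Integral invariant metrics on flag manifolds have both properties, and they are expected to be the only examples.

\begin{conj}[{\cite[Conjecture 1(ii)]{LSZ}}]\label{conj}
If $\omega$ is extremal and projectively induced, then $(M,\omega)$ is an open subset of a flag manifold with an invariant metric.
\end{conj}

No completeness is assumed, and we regard this as a question about germs of metrics. Loi--Salis--Zuddas \cite{LSZ} proved it for radial metrics. For constant scalar curvature (cscK), complete intersections are covered by Kobayashi \cite{Kob} and Hano \cite{Hano}, and Molitor \cite{Mol} treated the one-dimensional metrics coming from finite exponential families. More is known in the Einstein case. Following Manno--Salis \cite{MS} and Di Scala--Sombra \cite{DS}, Huang settled the case of compact toric K\"ahler--Einstein manifolds (see \cite[\S1.3]{Lee}). Compact K\"ahler--Einstein surfaces and threefolds were settled by Caib\u{a}r--Loi \cite{CL} and Lee \cite{Lee}.

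A principal source of inhomogeneous extremal metrics, and hence of potential counterexamples, is the \emph{generalized Calabi Ansatz} of Apostolov--Calderbank--Gauduchon--T{\o}nnesen-Friedman \cite{ACGT}. Its local form is as follows. Let $(B_a,\omega_a)$, $a=1,\dots,\ell$, be connected K\"ahler manifolds of dimension $n_a\geq1$ and constant scalar curvature $s_a$, and write locally $\omega_a=i\p\bp\kappa_a$. Let $\ft=\R^r$, and fix affine functions $H_a(x)=\langle p_a,x\rangle+c_a$ on $\ft^*$. For $\zeta\in\ft\otimes\C$ put
\begin{equation}\label{ansatz}
\omega=i\p\bp\Big(\phi(t)+\sum_a c_a\kappa_a\Big),\qquad t=\zeta+\bar\zeta+\sum_a\kappa_ap_a .
\end{equation}
Here $\phi$ is a smooth function on an open subset of $\ft$, with positive-definite hessian and with $H_a(d\phi)>0$. The case $\ell=0$ is that of toric metrics. Radial metrics correspond to $r=\ell=1$ with $B_1$ a projective space. Compatible metrics on semisimple principal toric fibrations, and on their blow-downs, have this form on a dense open set.

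\subsection{Results}

We determine when \eqref{ansatz} is both extremal and projectively induced.

\begin{theorem}\label{main}
Let $\omega$ be a germ of the form \eqref{ansatz}. Assume that every $B_a$ with $p_a\neq0$ and $s_a>0$ is compact and simply connected. If $\omega$ is extremal and projectively induced, then it is holomorphically isometric to a germ of
\begin{equation}\label{product}
\prod_{k}(\PP^{N_k},m_k\FS)\times\prod_{p_a=0}(B_a,c_a\omega_a),\qquad m_k\in\Z_{>0}.
\end{equation}
Every $B_a$ with $p_a\neq0$ is a projective space with a multiple of the Fubini--Study metric, and the factors $(B_a,c_a\omega_a)$ with $p_a=0$ are locally projectively induced.
\end{theorem}

The $B_a$ need not have any symmetry. We do not assume that the Killing fields generate a torus of rank $r$, or that the metric has a smooth compactification.

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for all germs of the form \eqref{ansatz} in which the $(B_a,\omega_a)$ are flag manifolds with invariant metrics. In particular, a projectively induced extremal metric with a potential depending only on $|z_1|^2,\dots,|z_n|^2$ is locally a product of integer multiples of Fubini--Study metrics.
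\end{corollary}

For a globally defined immersion no condition on fundamental groups is needed. The terminology of the next result is recalled in Section \ref{sec-fib}.

\begin{theorem}\label{main2}
Let $Y$ be a compact semisimple principal toric fibration over a product of compact Hodge cscK manifolds, and let $\omega$ be a compatible extremal metric. If some positive multiple of $\omega$ is projectively induced, then the connection of the fibration is flat, the fiber is a product of projective spaces, and $\omega$ is locally a product.
\end{theorem}

Conjecture \ref{conj} remains open for metrics which are not of the form \eqref{ansatz}. Under its hypothesis, Theorem \ref{main} shows that the Ansatz can give a counterexample only if a factor of the base already is one.

We briefly describe the proof. The immersion forces $e^\phi$ to be a finite sum of exponentials, and extremality turns it into a Laurent polynomial $P$. Laurent polynomials are used for the toric Einstein equation in \cite{DS}, and the Einstein equation is studied along the zero divisor of the complexified potential in \cite{Lee}. That equation makes the volume form a power of $P$, up to a monomial, and extremality gives no such identity. Instead we evaluate the scalar curvature on the complex hypersurface $P=0$. The value depends on the multiplicities of the factors of $P$ and on the spans of their Newton polytopes (Section \ref{sec-div}). We then show that it is at least the weighted average of the scalar curvature over the moment polytope, with equality only for \eqref{product} (Section \ref{sec-ineq}).

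For example, take $B_1=(\PP^1,\FS)$, $H_1(x)=x+c$ and $P=(1+e^t)^m$. The scalar curvature is
\[
\frac6m-\frac{4c}{m(x+c)},\qquad x=\phi'(t)\in(0,m).
\]
On $P=0$ we have $x=\infty$ and the value is $6/m$. The average is smaller when $c>0$, which gives a Hirzebruch surface. The two agree when $c=0$, which gives $\PP^2$.

\section{Background}

\subsection{Laurent polynomials}

Let $\Lambda\subset\ft^*$ be a lattice and let $\T=\operatorname{Hom}(\Lambda,\C^*)$. We use $t\in\ft\otimes\C$ as a logarithmic coordinate, so that the characters are $e^{\langle\lambda,t\rangle}$. For a rational subspace $W\subset\ft^*$, let $\T_W$ be the subtorus with Lie algebra $W^\perp\otimes\C$. A property holds at a \emph{very general} point if it holds outside countably many proper subvarieties.

\begin{definition}
The \emph{space} of a nonzero Laurent polynomial is the linear subspace of $\ft^*$ parallel to the affine hull of its Newton polytope. The polynomial is \emph{pure with space $W$} if it is squarefree, has space $W$, and each of its irreducible factors has space $W$. Monomials are pure with space $0$.
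\end{definition}

A subtorus preserves the zero set of a polynomial with space $W$ exactly when it lies in $\T_W$.

\begin{lemma}\label{gauss}
Let $G$ be irreducible with space $W$ of dimension $e$, and let $D=\{G=0\}$. Multiply $G$ by a monomial so that it is a function of linear coordinates $t^1,\dots,t^e$ on $(\ft/W^\perp)\otimes\C$.
\begin{enumerate}[label=(\roman*)]
\item For a subtorus $T\not\subset\T_W$, the set $\{z: zT\subset D\}$ is a proper closed subset of $D$.
\item If $q\notin W^\perp\otimes\C$, then $\langle q,dG\rangle$ is not identically zero on $D$.
\item The bordered hessian $\left(\begin{smallmatrix}G_{jk}&G_j\\ G_k&G\end{smallmatrix}\right)$, $1\leq j,k\leq e$, is invertible at a general point of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (i) is closed, and equals $D$ only if $T$ preserves $D$. If (ii) fails, then $\exp(\C q)$ preserves $D$. So does its Zariski closure, a subtorus not contained in $\T_W$, which is impossible.

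If (iii) fails, the second fundamental form of the hypersurface $\{G=0\}\subset\C^e$ is everywhere degenerate. On an open set where its rank is constant, the leaves of its kernel are open parts of affine subspaces \cite[\S2]{GH}. Thus through each point $z$ of an open subset of $D$ there is a curve $z\exp(\C q)\subset D$ with $q\notin W^\perp\otimes\C$. Taking Zariski closures, this open subset is covered by the countably many sets in (i), a contradiction.
\end{proof}

\begin{lemma}\label{restrict}
Let $G,W,D$ be as above, and let $K$ be pure with space $W'$, where $W\not\subset W'$. For very general $z\in D$, the restriction of $K$ to $z\T_W$ is pure with space $(W+W')/W$.
\end{lemma}

\begin{proof}
First let $z$ be very general in $\T$. The restriction is nonzero, and it is squarefree by generic smoothness. Let $T\subset\T_W$ be a subtorus not contained in $\T_{W'}$. By Lemma \ref{gauss}(i), the points whose $T$-orbit lies in $\{K=0\}$ form a set of codimension at least two. This set has codimension at least two in a general coset of $\T_W$, so no component of $\{K=0\}\cap z\T_W$ is $T$-invariant. Every component is invariant under $\T_{W+W'}$. This proves the assertion for such $z$.

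Each of the countably many conditions just used fails on a constructible, non-dense, $\T_{W'}$-invariant subset of $\T$. If $D$ lay in the closure of one of these subsets, it would be an irreducible component of that closure. It would then be $\T_{W'}$-invariant, which means $W\subset W'$.
\end{proof}

\subsection{K\"ahler metrics}

Our scalar curvature is the complex trace of the Ricci form, so that $(\PP^N,m\FS)$ has scalar curvature $N(N+1)/m$. Let $\mu=d\phi$ and write $H_a$ also for $H_a(\mu)$. The metric \eqref{ansatz} is
\[
\omega=\sum_aH_a\omega_a+i\phi_{jk}\,\p t^j\wedge\bp t^k .
\]
Set
\[
v=\prod_aH_a^{n_a},\qquad J=v\det(\phi_{jk}),\qquad
\Box f=\phi^{jk}f_{jk}+\sum_a\frac{n_a\langle p_a,df\rangle}{H_a}.
\]
For $f=f(t)$, the trace of $i\p\bp f$ is $\Box f$. The volume density of $\omega$ is $J$ times the product of the volume densities of the $\omega_a$. Hence the scalar curvature is
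\begin{equation}\label{scal}
S=\sum_a\frac{s_a}{H_a}-\Box\log J .
\end{equation}
Its $(1,0)$-gradient is $\phi^{jk}S_k\,\p/\p\zeta^j$. The coefficients are real, so they are holomorphic only if they are constant. Thus $\omega$ is extremal if and only if $S$ is an affine function of $\mu$.

Adding a linear function to $\phi$ translates $\mu$, and is compensated in \eqref{ansatz} by a change of the $c_a$. We use this freedom without further comment.

\subsection{Projective immersions}

\begin{lemma}\label{poly}
If the germ \eqref{ansatz} is projectively induced, then
\begin{equation}\label{P}
e^{\phi(t)}=P(t)=\sum_{\lambda\in\A}\gamma_\lambda e^{\langle\lambda,t\rangle},\qquad\gamma_\lambda>0,
\end{equation}
for a finite set $\A\subset\ft^*$. For $\lambda\in\A$ we have $H_a(\lambda)\geq0$, and $H_a(\lambda)\omega_a$ is locally projectively induced whenever it is nonzero.
\end{lemma}

\begin{proof}
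Choose a holomorphic lift $\sigma(\zeta,z)$ of the immersion, where $z\in\prod B_a$, such that $\log|\sigma|^2$ is the potential in \eqref{ansatz}. We may assume that its values span the target. The translations $\zeta\mapsto\zeta+i\theta$, $\theta\in\ft$, preserve $|\sigma|^2$. By polarization, as in Calabi's rigidity theorem \cite{Cal}, they preserve all inner products of values of $\sigma$. They are therefore induced by a local unitary representation of $\ft$.

Diagonalizing gives $\sigma=\sum_{\lambda\in\A}e^{\langle\lambda,\zeta\rangle}\sigma_\lambda(z)$, with the $\sigma_\lambda$ in mutually orthogonal subspaces. Hence
\[
e^{\phi(t)}=\sum_\lambda e^{\langle\lambda,t\rangle}\,|\sigma_\lambda(z)|^2e^{-\sum_aH_a(\lambda)\kappa_a}.
\]
Since $t$ and $z$ vary independently, each coefficient is a positive constant. So $i\p\bp\log|\sigma_\lambda|^2=\sum_aH_a(\lambda)\omega_a$, and we restrict this identity to one factor.
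\end{proof}

Let $\Delta$ be the convex hull of $\A$, and let $\Lambda$ be the group generated by $\A-\A$. Strict convexity of $\phi$ implies that $\Delta$ has nonempty interior. Formula \eqref{P} extends $\phi$ to all of $\ft$, and $\mu$ is then a diffeomorphism onto the interior of $\Delta$, where every $H_a$ is positive. If the germ is extremal, then by analyticity $S$ is an affine function of $\mu$ on all of $\ft$.

The geometry of the base enters only through the following condition.
\begin{enumerate}[label=(B)]
\item For every $a$ and every positive $w\in\langle p_a,\Lambda\rangle$, we have $s_a\leq n_a(n_a+1)w$. Equality holds only if $(B_a,w\omega_a)\cong(\PP^{n_a},\FS)$.
\end{enumerate}
It is automatic for those $a$ with $p_a=0$ or $s_a\leq0$.

\begin{lemma}\label{base}
The assertion of \textup{(B)} holds for $a$ and $w$ if $B_a$ is compact and $w[\omega_a]/2\pi$ is integral. In particular, \textup{(B)} holds under the hypotheses of Theorem \ref{main}.
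\end{lemma}

\begin{proof}
Let $n=n_a$, and let $L$ be an ample line bundle with $2\pi c_1(L)=w[\omega_a]$. Then $s_a/w=-nK_{B_a}\cdot L^{n-1}/L^n$. By Kodaira vanishing, $h^0(K_{B_a}+jL)$ is a polynomial of degree $n$ for $j\geq1$. It is therefore nonzero for some $1\leq j\leq n+1$, and $s_a/w\leq nj\leq n(n+1)$.

If equality holds, then $K_{B_a}+(n+1)L$ is trivial, and $(B_a,L)=(\PP^n,\mathcal O(1))$ by Kobayashi--Ochiai \cite{KO}. A cscK metric in this class is Einstein, and so is Fubini--Study up to an automorphism \cite{BM}.

Now let $B_a$ be compact and simply connected. Its cscK metric is real analytic. On a simply connected real analytic K\"ahler manifold, a local isometric holomorphic immersion into $\PP^N$ extends globally \cite{Cal}. By Lemma \ref{poly}, each $H_a(\lambda)[\omega_a]/2\pi$ with $\lambda\in\A$ is then integral. Taking differences proves the last assertion.
\end{proof}

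\section{The scalar curvature on the moment polytope}

In this section $\phi=\log P$ is as in \eqref{P}, each $H_a$ is positive on the interior of $\Delta$, and $S$ is an affine function of $\mu$. For a facet $F$ of $\Delta$, let $L_F\geq0$ be the affine function defining it, normalized so that its least positive value on $\A$ is $1$. Let $\nu_F\in\ft$ be its linear part.

\subsection{Boundary behavior}

Fix $F$, translate so that $L_F=\nu_F$, and write $t=u\nu_F+t'$ with $t'$ in a complement of $\R\nu_F$. With $\varepsilon=e^u$ we have $P=\sum_y\varepsilon^yP_y(t')$, where $y$ runs through $L_F(\A)$. As $\varepsilon\to0$ there is a convergent expansion
\[
\phi=\phi_0(t')+\varepsilon\phi_1(t')+\cdots
\]
with exponents in the semigroup generated by $L_F(\A)$. Here $\phi_0=\log P_0$ is strictly convex and $\phi_1=P_1/P_0>0$.

Let $A_F$ be the set of those $a$ for which $H_a$ vanishes on $F$, and write $H_a=q_aL_F$ for $a\in A_F$. Then $H_a(\mu)=q_a\phi_u$ for $a\in A_F$, while the other $H_a(\mu)$ have positive limits. Put
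\[
d=\sum_{a\in A_F}n_a,\qquad \hat s=\sum_{a\in A_F}\frac{s_a}{q_a}.
\]

\begin{lemma}\label{lattice}
We have $L_F(\A)\subset\Z$ for every facet $F$. Consequently $\Lambda$ is a lattice, and each $\nu_F$ is integral on it.
\end{lemma}

\begin{proof}
To leading order,
\begin{equation}\label{leading}
\begin{split}
\log J&=(d+1)u+f(t')+o(1),\\
\Box&=\phi^{uu}\p_u^2+\frac{d}{\phi_u}\p_u+\Box_0,
\end{split}
\end{equation}
where $\phi^{uu}\sim1/(\varepsilon\phi_1)$ and $\Box_0$ has bounded coefficients. The coefficient of $\varepsilon^{-1}$ in \eqref{scal} is thus $(\hat s-d(d+1))/\phi_1$. Since $S$ is bounded, $\hat s=d(d+1)$.

Suppose that $y>1$ is the least non-integer in $L_F(\A)$. It is also the least non-integer exponent of $\phi$, with coefficient $\phi_y=P_y/P_0>0$. Put $\psi=\phi_y/\phi_1$. The first terms with non-integer exponent in $\log J$ and in $1/\phi_u$ are respectively
\[
y(y+d)\psi\,\varepsilon^{y-1},\qquad -\frac{y\psi}{\phi_1}\,\varepsilon^{y-2}.
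\]
Non-integer exponents in the coefficients of $\Box_0$ are at least $y-1$. Those in $\phi^{uu}$ are at least $y-2$, but they multiply $\p_u^2\log J$, which has positive order. The coefficient of $\varepsilon^{y-2}$ in $S$ is therefore
\[
\frac{\psi}{\phi_1}\Big(-\hat sy+d(d+1)y-y(y+d)(y-1)(y-1+d)\Big)\neq0.
\]
On the other hand, an affine function of $\mu$ has no non-integer exponent below $y$. This contradiction proves the first claim. The $\nu_F$ span $\ft$, so $\Lambda$ is discrete.
\end{proof}

\subsection{The weighted average}

Let $d\sigma$ be the measure on $F$ determined by $|dL_F\wedge d\sigma|=dx$. The next formula is Donaldson's \cite{Don}, in the weighted form of \cite{Lah}. We include a proof because $\Delta$ is not yet known to be Delzant.

\begin{lemma}\label{average}
We have
\[
\int_\Delta Sv\,dx=\int_{\p\Delta}v\,d\sigma+\sum_as_a\int_\Delta\frac{v}{H_a}\,dx .
\]
\end{lemma}

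\begin{proof}
Regard $\xi=d\log J\in\ft^*$ as a vector field on the interior of $\Delta$, through $x=\mu(t)$. The chain rule gives $v\,\Box\log J=\operatorname{div}(v\xi)$.

Each $PH_a(\mu)$ is a finite sum of exponentials with nonnegative coefficients. So is $P^{r+1}\det(\phi_{jk})$, by the Cauchy--Binet formula. The logarithmic gradient of such a sum is bounded, and hence so is $\xi$.

By Lemma \ref{lattice}, $(\varepsilon,t')$ are smooth coordinates on $\Delta$ near the relative interior of $F$, and $\langle\nu_F,\xi\rangle\to d+1$ there by \eqref{leading}. If $d>0$, then $v$ vanishes on $F$. Apply the divergence theorem to homothetic copies of $\Delta$ exhausting its interior. By dominated convergence, $\int_\Delta\operatorname{div}(v\xi)\,dx=-\int_{\p\Delta}v\,d\sigma$. Now use \eqref{scal}.
\end{proof}

\section{The scalar curvature on the zero divisor}\label{sec-div}

After a translation, $P$ is a Laurent polynomial on $\T=\operatorname{Hom}(\Lambda,\C^*)$, and \eqref{scal} is a rational function on $\T$. For the sake of induction we now allow complex coefficients. Throughout this section
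\begin{equation}\label{factor}
P=\prod_jK_j^{m_j},\qquad K_j\text{ pure with space }W_j,\qquad\sum_jW_j=\ft^* .
\end{equation}
The $K_j$ need not be coprime. We keep the formulas for $\mu$, $H_a$, $J$, $\Box$ and $S$, with $\phi=\log P$, and assume that $c_a\neq0$ whenever $p_a=0$. Put
\[
S_0=\sum_{p_a=0}\frac{s_a}{c_a},\qquad N(W)=\dim W+\sum_{p_a\notin W^\perp}n_a .
\]
Call $W$ \emph{maximal} if it is maximal under inclusion among the $W_j$. In that case let $m(W)$ be the largest multiplicity in $P$ of an irreducible factor with space $W$. For $r>0$ define
\[
\rho(P)=\max_{W\text{ maximal}}\frac{N(W)+1}{m(W)} .
\]

\begin{prop}\label{value}
The functions $H_a$ and $J$ are not identically zero. Suppose that $S=\langle q,\mu\rangle+\mathrm{const}$. Then $q=0$, and there are subspaces $0=W^0\subsetneq\dots\subsetneq W^h=\ft^*$ and positive integers $b_1,\dots,b_h$ with the following properties. Write
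\begin{gather*}
N_k=N(W^k)-N(W^{k-1}),\qquad \rho_k=\frac{N_k+1}{b_k},\\
\J_k=\{j:W^{k-1}+W_j=W^k\}.
\end{gather*}
\begin{enumerate}[label=(\roman*)]
\item $b_k\leq\sum_{j\in\J_k}m_j$, and $b_1$ is the multiplicity of an irreducible factor of $P$.
\item $\rho(P)=\rho_1\geq\rho_2\geq\dots\geq\rho_h$.
\item $S=S_0+\sum_k\rho_kN_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r$. If $r=0$, then $S=S_0$ and we take $h=0$. Otherwise choose a maximal $W$ attaining $\rho(P)$. Let $G$ be an irreducible factor with space $W$ and multiplicity $b=m(W)$, normalized as in Lemma \ref{gauss}. Write $P=G^b\tilde P$, $D=\{G=0\}$, $e=\dim W$ and $N=N(W)$. Since the $K_j$ are pure, $b\leq\sum_{W_j=W}m_j$.

\smallskip
\emph{Step 1: the restricted data.} Let $P'$ be the restriction of $\tilde P$ to the coset $z\T_W\subset D$, where $z\in D$ is very general. If $W_j\neq W$, then $W\not\subset W_j$ by maximality. By Lemma \ref{restrict}, $K_j$ then restricts to a pure polynomial with space $(W+W_j)/W$. The factors with space $W$ other than $G$ restrict to monomials. Thus $P'$ is again of the form \eqref{factor}, on the torus $\T_W$.

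On this torus keep only the indices $a$ with $p_a\in W^\perp$, with the same $n_a,s_a,c_a$. We mark the resulting objects by primes. By induction $J'$ and the $H_a'$ are not identically zero. Moving $z$ within its coset, we may assume that they and $P'$ are nonzero at $z$.

If $W\neq\ft^*$, then
\begin{equation}\label{mono}
\rho(P')\leq\rho(P).
\end{equation}
Indeed, a maximal space $W'$ of $P'$ is the image of a maximal space $W_j\neq W$ of $P$. Clearly $N'(W')\leq N(W_j)$. Applying Lemma \ref{restrict} to an irreducible factor with space $W_j$ and multiplicity $m(W_j)$ gives $m'(W')\geq m(W_j)$.

\smallskip
\emph{Step 2: the value on $D$.} Work near $z$, and complete $t^1,\dots,t^e$ to a system of linear coordinates. Let $A$ be the $e\times e$ hessian of $b\log G$. Then $GA/b$ is the Schur complement of the entry $G$ in the bordered hessian. By Lemma \ref{gauss}(iii), $G^{e+1}\det A$ is a holomorphic unit depending only on $t^1,\dots,t^e$, and $A^{-1}=O(G)$.

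Let $E$ be the hessian of $\log\tilde P$, which is holomorphic. Its lower right block $E_{22}$ restricts to the hessian of $\log P'$, and so is invertible. Hence
\begin{gather*}
(\phi_{jk})=\begin{pmatrix}A+E_{11}&E_{12}\\E_{21}&E_{22}\end{pmatrix},\qquad
(\phi^{jk})=\begin{pmatrix}0&0\\0&E_{22}^{-1}\end{pmatrix}+O(G),\\
\det(\phi_{jk})=\det A\,\big(\det E_{22}+O(G)\big).
\end{gather*}
If $p_a\notin W^\perp$, then $H_a$ has a simple pole along $D$ by Lemma \ref{gauss}(ii), and $GH_a$ is constant on $z\T_W$. The other $H_a$ restrict to $H_a'$.

It follows that $\Box$ has holomorphic coefficients near $z$ and restricts to $\Box'$ on $z\T_W$. It also follows that $J=G^{-(N+1)}U$, where $U$ is a unit whose restriction to $z\T_W$ is a constant multiple of $J'$. In particular $J$ and the $H_a$ are not identically zero.

To find $\Box\log G$, use the identity $\Box\phi=r+\sum_an_a(1-c_a/H_a)$ and its analog for $P'$. On $z\T_W$ they give
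\[
b\,\Box\log G=\Box\phi-\Box'\log P'=e+\sum_{p_a\notin W^\perp}n_a=N .
\]
Substituting in \eqref{scal}, we see that $S$ is holomorphic near $z$ and that
\begin{equation}\label{recursion}
S|_{z\T_W}=\frac{N(N+1)}{b}+S' .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Suppose that $S=\langle q,\mu\rangle+\mathrm{const}$. Since $S$ has no pole along $D$, Lemma \ref{gauss}(ii) gives $q\in W^\perp\otimes\C$. Then $S'=\langle q,\mu'\rangle+\mathrm{const}$, and $q=0$ by induction. Take $W^1=W$ and $b_1=b$. Let the remaining $W^k$ be the preimages of the subspaces obtained for $P'$, with the corresponding $b_k$. We have $N'(W^k/W)=N(W^k)-N$ and $S_0'=S_0$. Thus (i) follows by induction, (ii) from \eqref{mono}, and (iii) from \eqref{recursion}.
\end{proof}

\section{A sharp inequality}\label{sec-ineq}

We return to a projectively induced extremal germ \eqref{ansatz}, and assume (B). Take \eqref{factor} to be the factorization of $P$ into distinct irreducibles, after removing a monomial factor. If $Q_j$ is the Newton polytope of $K_j$, then $\Delta=\sum_jm_jQ_j$. Fix $W^k$, $b_k$, $N_k$, $\rho_k$ and $\J_k$ as in Proposition \ref{value}.

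\subsection{Weighted mixed volumes}

Let $I$ consist of the facets $F$ on which $v$ is not identically zero, together with the indices $a$ such that $p_a\neq0$. Put $\nu_a=p_a$ and
\[
V=\int_\Delta v\,dx,\qquad M_F=\int_Fv\,d\sigma,\qquad M_a=n_a\int_\Delta\frac v{H_a}\,dx .
\]
Then $M_i>0$ for $i\in I$. Every inner facet normal of $\Delta$ is a positive multiple of some $\nu_i$ with $i\in I$, so these vectors span $\ft$. The divergence theorem for constant vector fields gives
\begin{equation}\label{balance}
\sum_{i\in I}M_i\nu_i=0 .
\end{equation}
Set $\delta_F=1$ and $\delta_a=s_a/n_a$. Lemma \ref{average} and Proposition \ref{value} combine to give
\begin{equation}\label{identity}
\sum_{i\in I}\delta_iM_i=(S-S_0)V=V\sum_k\rho_kN_k .
\end{equation}

For a polytope $Q\subset\ft^*$ let $\tau(Q)=-\sum_iM_i\min_Q\nu_i$. This is linear under Minkowski combinations. By \eqref{balance} it is translation invariant, and
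\begin{equation}\label{tau}
\tau(Q)=\sum_iM_i\,g_i(x)\quad\text{for every }x,\qquad g_i=\nu_i-\min_Q\nu_i .
\end{equation}
In particular $\tau(Q)\geq0$, with equality only if $Q$ is a point.

\begin{lemma}\label{upper}
If $\Delta=Q+C$ for polytopes $Q,C$, and $Q$ lies in a translate of the subspace $W$, then $\tau(Q)\leq N(W)V$.
\end{lemma}

\begin{proof}
We may assume that $Q\subset W$. Let $\Delta_y$ be a slice of $\Delta$ parallel to $W$ which meets the interior. It contains $x_y+Q$ for some $x_y\in C$. Since $L_F$ and $H_a$ are nonnegative on $\Delta$,
\[
L_F(x_y)\geq-\min_Q\nu_F,\qquad H_a(x_y)\geq-\min_Qp_a .
\]
The divergence theorem on $\Delta_y$, applied to the field $v(x)(x-x_y)$, gives
\[
N(W)\int_{\Delta_y}v=\sum_{\nu_F\notin W^\perp}L_F(x_y)\int_{F\cap\Delta_y}v
+\sum_{p_a\notin W^\perp}n_aH_a(x_y)\int_{\Delta_y}\frac v{H_a}
\]
for almost every $y$. Here the boundary measures are normalized by $dL_F$. Insert the two lower bounds and integrate over $y\in\ft^*/W$. The indices with $\nu_i\in W^\perp$ have $\min_Q\nu_i=0$, so the result follows.
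\end{proof}

Say that $i\in I$ has \emph{level} $k$ if $\nu_i$ vanishes on $W^{k-1}$ but not on $W^k$, and let $I_k$ be the set of such indices. With $e_k=\dim W^k/W^{k-1}$ we have $N_k=e_k+\sum_{a\in I_k}n_a$.

\begin{lemma}\label{lower}
For $j\in\J_k$,
\[
(N_k+1)\tau(Q_j)\geq\sum_{i\in I_k}\delta_iM_i .
\]
If equality holds, then:
\begin{enumerate}[label=(\roman*)]
\item $\nu_i$ vanishes on $W_j$ for $i\notin I_k$, and $W_j\cap W^{k-1}=0$;
\item $Q_j$ is a simplex of dimension $e_k$ whose only lattice points are its vertices;
\item for each $i\in I_k$, the function $g_i$ of \eqref{tau} for $Q_j$ is nonzero at exactly one vertex, and the vertex belonging to an index $a\in I_k$ belongs to no other index in $I_k$;
\item $(B_a,w_a\omega_a)\cong(\PP^{n_a},\FS)$ for $a\in I_k$, where $w_a=\max_{Q_j}g_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vertices $\lambda_0,\dots,\lambda_{e_k}$ of $Q_j$ which are affinely independent modulo $W^{k-1}$. Any given vertex can be included in this choice. For $i\in I_k$, the function $g_i$ is nonnegative and nonconstant on these vertices. For $a\in I_k$, let $\lambda^a$ be one of them at which $g_a$ is largest.

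Apply \eqref{tau} once at each $\lambda_\alpha$ and $n_a$ times at each $\lambda^a$. This makes $N_k+1$ points, so
\[
(N_k+1)\tau(Q_j)=\sum_{i\in I}M_i\eta_i,\qquad
\eta_i=\sum_\alpha g_i(\lambda_\alpha)+\sum_{a\in I_k}n_ag_i(\lambda^a).
\]
Every $\eta_i$ is nonnegative. For a facet $F\in I_k$, Lemma \ref{lattice} gives $\eta_F\geq1$. For $a\in I_k$, condition (B) gives
\[
\eta_a\geq(n_a+1)g_a(\lambda^a)\geq s_a/n_a .
\]
This proves the inequality.

Suppose that equality holds. Then all these bounds are equalities, for every choice of the $\lambda_\alpha$. For $i\notin I_k$, it follows that $g_i$ vanishes at every vertex of $Q_j$. A vector in $W_j\cap W^{k-1}$ is then annihilated by all the $\nu_i$, and so is zero. This proves (i).

Thus the simplex $\Sigma$ spanned by the $\lambda_\alpha$ has the same affine hull as $Q_j$. For $i\in I_k$, equality forces $g_i$ to be nonzero at exactly one $\lambda_\alpha$, and to vanish at $\lambda^a$ for every $a\in I_k$ with $a\neq i$. So $g_i$ is a positive multiple of a barycentric coordinate of $\Sigma$. By \eqref{balance} and (i), every barycentric coordinate occurs in this way. Since $g_i\geq0$ on $Q_j$, we get $Q_j=\Sigma$, and (iii) follows. The equality case of (B) gives (iv).

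Finally, for a facet $F\in I_k$ the barycentric coordinate is $g_F$, which is integral at lattice points. For $a\in I_k$ it is $g_a/w_a$. Here $s_a=n_a(n_a+1)w_a$, so by (B) the number $w_a$ is the least positive element of the group $\langle p_a,\Lambda\rangle$. Hence $g_a/w_a$ is also integral at lattice points. This proves (ii).
\end{proof}

\subsection{The equality case}

\begin{theorem}\label{rigid}
Let the germ \eqref{ansatz} be extremal and projectively induced, and assume \textup{(B)}. Then the conclusions of Theorem \ref{main} hold. Moreover, if $p_a\neq0$, then $H_a$ vanishes on a facet of $\Delta$.
\end{theorem}

\begin{proof}
Put $\bar m_k=\sum_{j\in\J_k}m_j$ and $R_k=\bar m_k^{-1}\sum_{j\in\J_k}m_jQ_j$. The sets $\J_k$ are disjoint and $b_k\leq\bar m_k$. Hence
\[
\Delta=R_0+\sum_kb_kR_k,\qquad
R_0=\sum_k(\bar m_k-b_k)R_k+\sum_{j\notin\bigcup\J_k}m_jQ_j .
\]
The polytope $b_1R_1+\dots+b_kR_k$ lies in a translate of $W^k$. Set $\rho_{h+1}=0$. Using Lemma \ref{lower}, the monotonicity of the $\rho_k$, and Lemma \ref{upper}, we find
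\begin{align*}
\sum_i\delta_iM_i&\leq\sum_k\rho_k\,\tau(b_kR_k)
=\sum_k(\rho_k-\rho_{k+1})\,\tau(b_1R_1+\dots+b_kR_k)\\
&\leq V\sum_k(\rho_k-\rho_{k+1})N(W^k)=V\sum_k\rho_kN_k .
\end{align*}
By \eqref{identity} the two ends agree. So equality holds in Lemma \ref{lower} for every $k$ and every $j\in\J_k$.

Since $\rho_h>0$, we also have $\tau(\sum_kb_kR_k)=N(\ft^*)V$. Lemma \ref{upper} gives $\tau(\Delta)\leq N(\ft^*)V$, so $\tau(R_0)=0$ and $R_0$ is a point. Thus every $j$ lies in some $\J_k$, and
\begin{equation}\label{bm}
b_k=\bar m_k .
\end{equation}

Choose one $j\in\J_k$ for each $k$ and set $E_k=W_j$. By Lemma \ref{lower}(i), $\ft^*=\bigoplus_kE_k$, and a vector $\nu_i$ of level $k$ vanishes on $E_l$ for $l\neq k$. Since the $\nu_i$ span $\ft$, the space $E_k$ is the common kernel of the $\nu_i$ with $i\notin I_k$. Hence $W_j=E_k$ for all $j\in\J_k$.

Consequently $P$ is a product of polynomials in independent sets of variables, which can be normalized to have positive coefficients. The lattice splits as $\Lambda=\bigoplus_k(\Lambda\cap E_k)$, since it is generated by $\A-\A$. Each nonzero $p_a$ belongs to one of the corresponding summands of $\ft$. So $\omega$ is the K\"ahler product of the $c_a\omega_a$ with $p_a=0$ and of $h$ metrics of the form \eqref{ansatz}. Each of the latter is cscK and projectively induced, and satisfies (B).

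We may therefore treat one of these $h$ factors, and assume that all $p_a\neq0$ and all $W_j=\ft^*$. Run the argument again for this factor. Now $h=1$, and by Proposition \ref{value}(i) and \eqref{bm} there is only one irreducible factor. By Lemma \ref{lower}(ii),
\[
P=\Big(\sum_{\alpha=0}^r\beta_\alpha e^{\langle\lambda_\alpha,t\rangle}\Big)^m
\]
with the $\lambda_\alpha$ affinely independent. Since $P$ has positive coefficients, we may take $\beta_\alpha>0$.

Fix $a$, and let $F$ be the facet of the simplex $\Delta$ opposite to $m\lambda^a$. By Lemma \ref{lower}(iii), $F\notin I$, so some $H_{a'}$ vanishes on $F$. The same statement shows that $a'=a$. Hence $H_a(m\lambda_\alpha)$ equals $mw_a$ if $\lambda_\alpha=\lambda^a$, and is zero otherwise.

By Lemma \ref{lower}(iv), $e^{w_a\kappa_a}=|Z_a|^2$ for a local holomorphic lift $Z_a$ to $\C^{n_a+1}$ of an isomorphism $B_a\to\PP^{n_a}$. Put $Y_\alpha=Z_a$ if $\lambda_\alpha=\lambda^a$, and $Y_\alpha=1$ if there is no such $a$. The potential in \eqref{ansatz} becomes
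\[
\phi(t)+\sum_ac_a\kappa_a=m\log\sum_\alpha\big|\sqrt{\beta_\alpha}\,e^{\langle\lambda_\alpha,\zeta\rangle}Y_\alpha\big|^2 .
\]
Thus $\omega$ is the pullback of $m\FS$ by a holomorphic map to the projective space of dimension $r+\sum_an_a$. The dimensions agree and $\omega$ is positive, so the map is a local biholomorphism. The assertion about the factors with $p_a=0$ is contained in Lemma \ref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The theorem follows from Lemma \ref{base} and Theorem \ref{rigid}. Flag manifolds are compact and simply connected, and if the $B_a$ are flag manifolds then so is \eqref{product}. This gives the first part of the corollary.

A metric with a potential depending only on the $|z_j|^2$ has the form \eqref{ansatz}, with $\ell=0$, wherever $z_1\cdots z_n\neq0$. There it is locally a product of multiples of Fubini--Study metrics. By continuity its curvature tensor is parallel everywhere, so the same description holds near every point.
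\end{proof}

\section{Semisimple principal fibrations}\label{sec-fib}

We recall the compact construction \cite{ACGT,AJL}. Let $T=\ft/2\pi\Gamma$ be a real torus of dimension $r$, and let $(X,\omega_X)$ be a compact toric K\"ahler manifold with moment polytope $\Delta$. Let the $(B_a,\omega_a)$ be compact cscK manifolds with $[\omega_a]/2\pi$ integral. Let $U\to\prod_aB_a$ be a principal $T$-bundle with a connection of curvature $\sum_a\omega_a\otimes p_a$, where $p_a\in\Gamma$. The \emph{semisimple principal toric fibration} is $Y=X\times_TU$.

Given constants $c_a$ such that
\begin{equation}\label{positive}
H_a=\langle p_a,\cdot\rangle+c_a>0\quad\text{on the closed polytope }\Delta,
\end{equation}
there is an associated \emph{compatible} K\"ahler metric on $Y$. On the bundle of open orbits it is locally given by \eqref{ansatz}, where $\phi$ is a potential for $\omega_X$.

\begin{proof}[Proof of Theorem \ref{main2}]
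A positive multiple of $\omega$ is again compatible and extremal, with $\omega_X$ and the $c_a$ rescaled. We may thus assume that $\omega$ is induced by an immersion $Y\to\PP^N$ whose image lies in no hyperplane.

Two such immersions inducing the same metric differ by a unique projective unitary transformation \cite{Cal}. The isometric action of $T$ therefore comes from a homomorphism $T\to PU(N+1)$. The differences of the weights in Lemma \ref{poly} are then characters of $T$, so $\langle p_a,\Lambda\rangle\subset\Z$. Condition (B) follows from Lemma \ref{base}.

The metric is real analytic, so \eqref{P} holds on all of $\ft$, and the convex hull of $\A$ is the moment polytope $\Delta$. By Theorem \ref{rigid}, any $H_a$ with $p_a\neq0$ would vanish on a facet of $\Delta$, contrary to \eqref{positive}. So all $p_a$ vanish, the connection is flat, and $\omega$ is locally the product of $\omega_X$ and the $c_a\omega_a$.

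By the same theorem and analyticity, $\omega_X$ is locally a product of multiples of Fubini--Study metrics. Since $X$ is compact and simply connected, it is the corresponding product of projective spaces.
\end{proof}

\end{document}
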